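# Hyperbolic 3-manifolds whose first Betti number is constant in solvable covers: a direct construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Masters proved that there are closed hyperbolic 3-manifolds with first Betti number 2, and with first Betti number 3, for which no sequence of finite abelian covers increases that number. We give a short, explicit proof of their theorem in its general form. The examples are Dehn fillings of one manifold glued from regular ideal octahedra. No hyperbolization theorem and no existence theorem for hyperbolic knots or tangles is used.

## 1. Introduction

All covers are connected. The main theorem of Cochran and Masters [CM, Theorem 1.1] is the following.

**Theorem 1.** *For each $b\in\{2,3\}$ there is a closed orientable hyperbolic 3-manifold $M$ with $b_1(M)=b$ and the following property. Let $M_k\to\dots\to M_0=M$ be a sequence of regular covers, none of whose covering groups contains a nontrivial perfect subgroup. Then $b_1(M_k)\le b$, with equality if the covers are finite. In particular, no sequence of finite abelian covers increases $b_1$.*

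The criterion for linear growth in cyclic covers in [CM, §2] is an independent result and is not treated here.

### Previous proofs

Cochran and Masters observed that it suffices to find a hyperbolic $M$ whose fundamental group maps with perfect kernel onto
$$\Gamma_e=\langle x,y,z\mid [x,y]=z^e,\ z\text{ central}\rangle ,$$
with $e=0$ or $e=1$. This is the fundamental group of the circle bundle over the torus with Euler number $e$.

The difficulty is to produce $M$. They obtain it from a theorem of Kawauchi: every closed orientable 3-manifold $N$ receives a $\mathbb Z[\pi_1N]$-homology equivalence from a hyperbolic manifold. I know of three proofs of that theorem.

* Kawauchi's proof uses his theory of almost identical imitations [Ka].
* The shortest, sketched in [CM], performs hyperbolic Dehn surgery on a "totally null-homotopic" hyperbolic knot. The existence of such a knot is a theorem of Boileau and Wang [BW].
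* Auckly, Kim, Melvin and Ruberman [AKMR] replace handles by tangle exteriors, refining work of Myers [My] and Ruberman [Ru].

Each proof constructs knots or tangles, excludes essential spheres, discs, annuli and tori from their exteriors, and applies Thurston's hyperbolization theorem for Haken manifolds.

### What is new

We bypass Kawauchi's theorem and write the examples down.

**Theorem 2.** *There is an explicit link in the 3-torus, with complement $X$ glued from 84 regular ideal octahedra, and there are explicit closed Dehn fillings $M(e,n)$ of $X$, for $e,n\in\mathbb Z$, such that:*

1. *for each $e$, the manifold $M(e,n)$ is hyperbolic for all large $n$;*
2. *$\pi_1M(e,n)$ maps onto $\Gamma_e$ with perfect kernel.*

Apart from elementary topology and the gluing of hyperbolic polyhedra, the proof uses one result, which [CM] also uses.

**Thurston's Dehn filling theorem** ([Th, Theorem 5.8.2]; see also [BP, Chapter E]). *Let $X$ be an orientable complete hyperbolic 3-manifold of finite volume. There is a finite set of slopes on each cusp such that filling all cusps along slopes outside these sets gives a closed hyperbolic manifold.*

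Thus the existence theorem for knots and the hyperbolization theorem are both removed. They are replaced by the observation that a cube with six segments deleted is an ideal octahedron.

Several ingredients are borrowed, and all are proved below. Describing links in circle bundles by diagrams with weighted regions is Turaev's idea of a shadow [Tu]. The octahedral decomposition is that of Costantino and D. Thurston [CT]. The use of $1/n$ surgery on curves whose lifts have linking number zero, and the deduction in §5, follow [CM].

The new ingredient is the choice of link and weights. Each weight is large, which makes the filling hyperbolic. The weights nevertheless cancel in the sums that control linking numbers, which makes the kernel perfect.

## 2. The link

Give the oriented torus $S$ its standard triangulation with 7 vertices and 14 triangles. Any two vertices span an edge, and each vertex lies in six triangles. Let $b_\sigma$ be the barycentre of a simplex $\sigma$. For a vertex $v$, let $x_v\colon S\to[0,1]$ be its barycentric coordinate, and put
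$$D_v=\{x_v\ge 1/4\}.$$
This is a hexagonal disc, a shrunken copy of the star of $v$. Cut each triangle $uvw$ into three *kites*, the kite at $v$ being $\{x_v\ge x_u,\ x_v\ge x_w\}$. We need three facts about this picture.

**(a)** The point $b_\sigma$ lies in the interior of $D_v$ if $v\in\sigma$, and outside $D_v$ otherwise. Indeed, $x_v(b_\sigma)$ is at least $1/3$ in the first case and is $0$ in the second.

**(b)** For $u\ne v$, the set $\partial D_u\cap D_v$ is a single arc, made of one segment in each of the two triangles containing $uv$. It cuts $D_v$ into two discs, one of which is $D_u\cap D_v$.

**(c)** Each kite, with the parts of the hexagon boundaries inside it, is homeomorphic to a square with its two midlines. Indeed, the kite at $v$ in $uvw$ has corners $b_v,b_{uv},b_{uvw},b_{vw}$ in cyclic order. The segment $x_u=1/4$ cuts off the second and third corners, and the segment $x_w=1/4$ cuts off the third and fourth. The curve $\partial D_v$ misses this kite, since $x_v\ge1/3$ there.

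Choose distinct heights $\theta_v\in S^1$. In $S\times S^1$ take the horizontal circles $K_v=\partial D_v\times\{\theta_v\}$, one for each vertex, and the vertical circles $F_\sigma=\{b_\sigma\}\times S^1$, one for each simplex. Let $X$ be the complement of all these circles.

**Lemma 3.** *$X$ has a complete hyperbolic structure glued from 84 regular ideal octahedra.*

*Proof.* Let $Q$ be one of the 42 kites. By (c), two horizontal strands pass through $Q\times S^1$. Cut $Q\times S^1$ at their two heights. This gives two cubes. The link meets each cube in six disjoint segments: the four vertical edges, a midline of the bottom, and the perpendicular midline of the top.

Collapse the vertical edges to points $A_1,\dots,A_4$, in cyclic order, and collapse the two midlines to points $U,W$. Exactly one midline ends on the vertical face between $A_i$ and $A_{i+1}$; say it is $U$. That face becomes the triangle $A_iA_{i+1}U$. The horizontal half-face between it and the other midline becomes the triangle $A_iA_{i+1}W$. These eight triangles bound an octahedron. So each cube minus the link is an octahedron minus its vertices.

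Call the part of $X$ over a side of a kite a *wall*. It is an open annulus with one puncture. Each of the two adjacent kites divides the wall into two ideal triangles, using the horizontal segment through the puncture and one other horizontal segment. The two divisions differ only in the height of the latter segment, so they agree after a vertical isotopy. Hence $X$ is obtained by gluing 84 ideal octahedra face to face. Every edge lies in a wall and has four octahedra around it, two on each side.

Make every octahedron a regular ideal hyperbolic octahedron, and glue the faces by isometries. The dihedral angles are $\pi/2$, so the angle around each edge is $2\pi$.

At the vertices of each octahedron, place the symmetric family of horoballs in which adjacent ones are tangent. On each face they cut out the unique three mutually tangent horodiscs centred at its vertices, so every gluing respects them. Consequently there is no translation along any edge, and the horospherical squares close up into cross-sections of the cusps. The structure is therefore nonsingular and complete. ∎

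## 3. The fillings

Fix integers $e$ and $n$. Give one triangle the weight $a_\tau=e-13n$, and give each of the other thirteen the weight $a_\tau=n$. Extend the weights to all simplices by
$$a_\sigma=(-1)^{\dim\sigma}\sum_{\text{triangles }\tau\supseteq\sigma}a_\tau .$$
Each edge then has weight $-2n$ or $12n-e$, and each vertex has weight $6n$ or $e-8n$. Thus, for fixed $e$,
$$|a_\sigma|\to\infty\quad\text{as }n\to\infty,\quad\text{for every }\sigma. \tag{1}$$
Moreover, for all vertices $u\neq v$,
$$\sum_{\sigma}a_\sigma=e,\qquad \sum_{\sigma\ni v}a_\sigma=0,\qquad \sum_{\sigma\ni u,v}a_\sigma=0. \tag{2}$$
Indeed, a triangle $\tau$ that contributes to these sums contributes $(3-3+1)a_\tau$, $(1-2+1)a_\tau$ and $(-1+1)a_\tau$ respectively.

On the boundary of a thin tube around $F_\sigma$, let $m_\sigma$ be the horizontal meridian, oriented anticlockwise, and let $h$ be the vertical circle. On the boundary of a thin tube around $K_v$, let $\mu_v$ be a meridian and let $\lambda_v=\partial D_v\times\{\theta_v+\varepsilon\}$ be the horizontal longitude. Here $\varepsilon>0$ is smaller than the distance between any two of the heights.

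**Definition.** $M(e,n)$ is the Dehn filling of $X$ along the slopes
$$m_\sigma+a_\sigma h\ \text{ at each }F_\sigma,\qquad \mu_v+n\lambda_v\ \text{ at each }K_v .$$

By (1), each slope eventually leaves any finite set as $n\to\infty$. Lemma 3 and the Dehn filling theorem now give part 1 of Theorem 2.

## 4. The kernel is perfect

Let $N$ be the result of performing only the surgeries on the vertical circles $F_\sigma$ in $S\times S^1$. Each new meridian meets $h$ once, so the projection to $S$ extends to a circle bundle $N\to S$. By (2) its Euler number is $e$, up to the sign convention. Hence $\pi_1N\cong\Gamma_e$. The bundle becomes trivial when pulled back to $\mathbb R^2$, so the universal cover of $N$ is $\mathbb R^3$.

**Lemma 4.** *For all vertices $u$ and $v$, possibly equal, $\lambda_v$ bounds a disc in $N\setminus K_u$.*

*Proof.* Away from small discs around the points $b_\sigma$, the bundle is the original product, so a section there is a map to $S^1$. A section over the small circle around $b_\sigma$ extends over the small disc exactly when it has degree $a_\sigma$. A map from the oriented boundary of a connected planar surface to $S^1$ extends over the surface when its total degree is zero. Therefore:

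> If the weights of the barycentres inside a disc $D\subset S$ sum to zero, and $\partial D$ misses the small discs, then any constant section over $\partial D$ extends over $D$.

By (a) and (2), this applies to $D_v$ and to $D_u\cap D_v$. By subtraction, it also applies to the other disc in (b).

If $u=v$, extend the constant section $\theta_v+\varepsilon$ from $\partial D_v$ over $D_v$. If $u\ne v$, take this constant section over both $\partial D_v$ and the arc $\partial D_u\cap D_v$, and extend it over the two discs in (b).

In both cases the image of the section is a disc bounded by $\lambda_v$. Its points over $\partial D_u$ have height $\theta_v+\varepsilon\ne\theta_u$, so it misses $K_u$. ∎

*Proof of Theorem 2, part 2.* Let $L=\bigcup_vK_v\subset N$, and let $\widetilde L$ be its preimage in $\mathbb R^3$. By Lemma 4 each $K_v$ is null-homotopic in $N$, so $\widetilde L$ is a locally finite union of circles. Put
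$$G=\pi_1(N\setminus L),\qquad R=\ker(G\to\pi_1N)=\pi_1(\mathbb R^3\setminus\widetilde L).$$
The group $R$ is the normal closure in $G$ of the meridians $\mu_v$.

Any loop $\gamma$ in $\mathbb R^3\setminus\widetilde L$ is homologous there to the finite sum $\sum_C\operatorname{lk}(\gamma,C)\,\mu_C$, where $C$ runs over the components of $\widetilde L$ and $\mu_C$ is the meridian of $C$. To see this, span $\gamma$ by a compact surface transverse to $\widetilde L$ and remove small discs around the intersection points.

Let $\gamma$ be a lift of $\lambda_v$, and let $C$ lie over $K_u$. The disc of Lemma 4 lifts to a disc bounded by $\gamma$ and disjoint from $C$. So all the linking numbers $\operatorname{lk}(\gamma,C)$ vanish, and hence
$$\lambda_v\in[R,R]. \tag{3}$$

The group $\pi_1M(e,n)$ is the quotient of $G$ by the relators $\mu_v\lambda_v^{\,n}$, all of which lie in $R$. It therefore maps onto $G/R\cong\Gamma_e$, and the kernel $P$ is the image of $R$. Thus $P$ is normally generated by the images of the $\mu_v$. In $\pi_1M(e,n)$, (3) gives
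$$\mu_v=\lambda_v^{-n}\in[P,P].$$
Since $[P,P]$ is normal in $\pi_1M(e,n)$, we conclude that $P=[P,P]$. ∎

## 5. Proof of Theorem 1

Take $e=0$ if $b=3$, and $e=1$ if $b=2$. Then $b_1(\Gamma_e)=b$.

Every subgroup $H\le\Gamma_e$ has $b_1(H)\le b$. This is clear for $\Gamma_0=\mathbb Z^3$. For $\Gamma_1$, consider the image of $H$ in $\Gamma_1/\langle z\rangle=\mathbb Z^2$. If it has rank at most 1, then $H$ is generated by two elements. If it has rank 2, then some commutator in $H$ is a nontrivial power of $z$. In that case $H\cap\langle z\rangle$ has finite image in $H_1(H)$, and $b_1(H)=2$.

Let $M=M(e,n)$, with $n$ large enough that $M$ is hyperbolic. Let $P$ be the perfect kernel of $\pi_1M\to\Gamma_e$. Since $P$ dies in the abelianization, $b_1(M)=b$.

Consider a sequence of covers as in Theorem 1. If $P\le\pi_1M_i$, then the image of $P$ in the covering group $\pi_1M_i/\pi_1M_{i+1}$ is perfect, hence trivial. So $P\le\pi_1M_{i+1}$. By induction $P\le\pi_1M_k$. As $P$ is perfect and $\pi_1M_k/P$ is a subgroup of $\Gamma_e$,
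$$b_1(M_k)=b_1(\pi_1M_k/P)\le b .$$
A finite cover never decreases $b_1$, so equality holds when the covers are finite. ∎
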